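# Band Maps and Fillings of Flat Circle Bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which actions on the circle of the fundamental group of a closed orientable surface of genus $h\ge2$ extend to a compact orientable surface of genus $g\ge1$ bounded by this circle. For $g\ge2$ all actions extend, both in the continuous and in the smooth category. In particular Fuchsian actions extend. For $g=1$ an action extends if and only if its Euler number is zero. This answers two questions of Mann and Tshishiku.

The proof lifts a relation from the mapping class group to the diffeomorphism group. Two of the generators are represented by maps of horseshoe type, whose dynamics moves the error in the relation into annuli, where it can be cancelled.

## 1. Introduction

This paper is concerned with fillings of flat circle bundles over surfaces by flat surface bundles over the same base. Equivalently, we ask when an action of a surface group on the boundary of a compact surface extends to the whole surface.

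The extension problem for group actions goes back to Ghys [Gh]. For surface groups the basic invariant is the Euler number. By the inequality of Milnor [Mi] and Wood [Wo], its absolute value is at most $2h-2$, where $h$ is the genus of the base.

Bowden [Bo, Proposition 5.1] proved that a flat circle bundle bounds a flat bundle with fibre of any given genus $g\ge3$ after a *stabilisation*, that is, after adding to the base sufficiently many handles with trivial holonomy. Mann and Tshishiku [MT, §2.1] discuss this construction for $g\ge2$ and show that an action with non-zero Euler number has no extension by homeomorphisms isotopic to the identity. They ask how many handles are needed, and whether the answer differs in the $C^0$ and $C^\infty$ categories. A stabilised action never has maximal Euler number, and they also ask whether any maximal action extends.

For $g\ge2$ there is no obstruction in the mapping class group. Baykur, Korkmaz and Monden [BKM] showed that the $k$-th power of the boundary twist is a product of $h$ commutators whenever $|k|\le2h-2$, and Baykur [Ba] gave a proof using push maps. The difficulty is to satisfy such a relation by actual diffeomorphisms. Blowing up a fixed point cannot be enough, since at a fixed point of a differentiable action the Euler number is at most $h-1$ in absolute value. This is the obstruction used by Bestvina, Church and Souto [BCS].

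We show that no stabilisation is needed. Let $S_g$ be the compact oriented surface of genus $g$ with one boundary component, and let
$$\Gamma_h=\Big\langle\alpha_1,\beta_1,\dots,\alpha_h,\beta_h\ \Big|\ \prod_{i=1}^h[\alpha_i,\beta_i]=1\Big\rangle .$$
We write $\mathrm{Diff}^r$ for the group of orientation-preserving $C^r$ diffeomorphisms, meaning homeomorphisms if $r=0$.

**Definition.** Let $\rho:\Gamma_h\to\mathrm{Diff}^r(S^1)$ be a homomorphism. Lift $\rho(\alpha_i)$ and $\rho(\beta_i)$ to $\mathbb R$. The product of the commutators of the lifts is the translation by an integer $\mathrm{eu}(\rho)$, the *Euler number*. We say that $\rho$ *extends to $S_g$* if it is the restriction to $\partial S_g=S^1$ of a homomorphism $\Gamma_h\to\mathrm{Diff}^r(S_g)$.

**Theorem 1.1.** *Let $h\ge2$ and $r\in\{0,1,2,\dots,\infty\}$, $r\ne3$. Let $\rho:\Gamma_h\to\mathrm{Diff}^r(S^1)$ be a homomorphism.*

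1) *If $g\ge2$, then $\rho$ extends to $S_g$.*

2) *The action $\rho$ extends to $S_1$ if and only if $\mathrm{eu}(\rho)=0$.*

Thus for $g,h\ge2$ the number of handles needed is zero in both categories, and every maximal action extends. The exception $r=3$ comes only from Theorem 2.1 below; a $C^3$ action has a $C^2$ extension. We do not treat the case $h=1$, where the theorem shows that one added handle suffices.

The idea of the proof is as follows. We write the surface relation in the form $ABA^{-1}=CB$, where $C$ is a product of $h-1$ commutators. So we have to choose $B$ such that $B$ and $CB$ are conjugate. Using geodesic arcs, we arrange that both $B$ and $CB$ are horseshoe maps in the sense of Smale [Sm2], with the combinatorics of two model maps $F_xF_y$ and $F_yF_x$. The models are conjugate, as in the elementary equivalences of Williams [Wi]. The horseshoes of $B$ and $CB$ are disjoint, so they can be adjusted independently to agree with the models. This solves the equation outside some annuli. The remaining error is removed by the displacement argument of Burago, Ivanov and Polterovich [BIP] and Tsuboi [Ts].

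Section 2 deals with annuli. In Section 3 we introduce band maps, a smooth variant of the maps of thickened graphs in [BH], and use them to lift relations of a special kind. In Section 4 we find such relations for all Euler numbers. Section 5 puts the pieces together.

## 2. Diffeomorphisms of annuli

**Notation.** Maps are composed from right to left, and $[p,q]=pqp^{-1}q^{-1}$. The Dehn twist about a curve $c$ is denoted by $t_c$. A *tuple* is a sequence $(A_1,B_1,\dots,A_h,B_h)$ of orientation-preserving diffeomorphisms, and its *relator* is $\prod_{i=1}^h[A_i,B_i]$. Throughout, $h\ge2$ and $r\neq3$.

### 2.1. The twist number

Let $Z$ be an oriented open annulus, and let $\mathrm{Diff}^r_c(Z)$ be the group of compactly supported diffeomorphisms. Any $f$ in this group is isotopic, with compact support, to a unique power of the Dehn twist about the core. We call the exponent the *twist number* of $f$. It is additive and invariant under orientation-preserving conjugation.

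We use the following theorem, due to Fisher [Fi] for $r=0$, Mather [Ma] for $1\le r<\infty$, and Thurston [Th] for $r=\infty$.

**Theorem 2.1.** *Every element of $\mathrm{Diff}^r_c(Z)$ with twist number zero is a product of commutators in $\mathrm{Diff}^r_c(Z)$.*

### 2.2. Products of two commutators

The next lemma is the displacement argument of [BIP, Ts], with additional control of the supports.

**Lemma 2.2.** *Let $Z=S^1\times\mathbb R$ and $Z'=S^1\times[-1,1]$. Let $f\in\mathrm{Diff}^r_c(Z)$ have twist number zero and support disjoint from $Z'$. Then $f=[p,q][p',q']$, where $p,q,p',q'\in\mathrm{Diff}^r_c(Z)$ and $p,q$ are supported in $Z'$.*

*Proof.* Use coordinates $(\theta,t)$. Choose $1<t_0<t_1$ such that $f$ is supported in the interior of $Y=\{t_0\le|t|\le t_1\}$. The twist numbers of $f$ on the upper and lower components of $Y$ are opposite, say $k$ and $-k$.

Choose $\tau_+$ with twist number $k$, supported in the interior of the upper component. Let $\tau_-$ be the translate of $\tau_+^{-1}$ to the lower component. By Theorem 2.1,
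$$f=f_1\cdots f_m,$$
where $f_m=\tau_+\tau_-$ and $f_1,\dots,f_{m-1}$ are commutators of elements supported in $Y$.

Fix $0<\lambda<1/t_1$, and choose $q'\in\mathrm{Diff}^r_c(Z)$ with $q'(\theta,t)=(\theta,\lambda t)$ for $|t|\le t_1$. The sets $Y_j=q'^{\,j}(Y)$, $j\ge0$, are pairwise disjoint, and $Y_j\subset Z'$ for $j\ge1$. Write $v^{(j)}=q'^{\,j}vq'^{-j}$, and put
$$p'=\prod_{j=0}^{m-1}(f_{j+1}\cdots f_m)^{(j)}.$$
Comparing both sides on each $Y_j$, we obtain
$$f=f_1^{(1)}\cdots f_m^{(m)}\cdot[p',q'].$$

For $j<m$ the element $f_j^{(j)}$ is a commutator of elements supported in $Y_j$. The element $\tau_-^{(m)}$ is a translate of the inverse of $\tau_+^{(m)}$. Hence $f_m^{(m)}$ is a commutator of elements supported in $\{|t|<\lambda^{m-1}\}$. These $m$ sets are disjoint and lie in $Z'$, so the product of the $m$ commutators is a single commutator $[p,q]$. ∎

**Corollary 2.3.** *Let $Z$ be a finite disjoint union of open annuli in a surface, and let $Z'$ consist of one closed essential subannulus in each of them. Suppose that a tuple of $C^r$ diffeomorphisms has the following properties:*

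- *$A_i$ and $B_i$ are the identity on $Z$ for $i\ge2$;*
- *$A_1$ and $B_1$ are the identity on $Z'$;*
- *the relator has compact support in $Z\setminus Z'$ and twist number zero in each component of $Z$.*

*Then the tuple can be changed inside $Z$ so that its relator becomes the identity.*

*Proof.* Let $\Pi$ be the relator. Applying Lemma 2.2 in each component, write $\Pi^{-1}=[p,q][p',q']$. Replace $A_1,B_1,A_2,B_2$ by $A_1p,B_1q,A_2p',B_2q'$. The elements $p,q$ commute with all $A_i,B_i$, and $p',q'$ commute with those with $i\ge2$. Hence the new relator is $\Pi\,[p,q][p',q']=\mathrm{id}$. ∎

### 2.3. Circle actions and the cylinder

**Lemma 2.4.** *For every $\rho:\Gamma_h\to\mathrm{Diff}^r(S^1)$ there is a tuple of $C^r$ diffeomorphisms of $S^1\times\mathbb R$ with the following properties.*

1) *Near $t=-\infty$, the maps $A_i,B_i$ act on $\theta$ by $\rho(\alpha_i),\rho(\beta_i)$. Near $t=+\infty$ they preserve $\theta$.*

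2) *Near both ends, $A_1$ increases $t$ by $1$ and the other maps preserve $t$.*

3) *For $i\ge2$, the maps $A_i,B_i$ are the identity on $\{t\ge1\}$.*

4) *The relator has compact support in $\{t>1\}$ and twist number $\pm\mathrm{eu}(\rho)$, with a sign independent of $\rho$.*

*Proof.* Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $1$ for $t\le0$ and to $0$ for $t\ge1$. For each generator, choose a lift $\varphi:\mathbb R\to\mathbb R$ of its image under $\rho$, and take the map
$$(\theta,t)\mapsto\big(\theta+\chi(t)(\varphi(\theta)-\theta),\,t\big).$$
For the generator $\alpha_1$, compose this map with $t\mapsto t+1$.

The resulting tuple satisfies 1)–3), and its relator $\Pi$ has compact support. A lift of $\Pi$ to $\mathbb R^2$ is the identity near $t=+\infty$ and the translation by $\mathrm{eu}(\rho)$ near $t=-\infty$. So $\Pi$ has the required twist number, and it remains to move its support.

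Put $W=\prod_{i\ge2}[A_i,B_i]$, $F=B_1A_1B_1^{-1}$ and $G=WA_1$. Then $\Pi=A_1F^{-1}W$, and $\psi=GF^{-1}$ is conjugate to $\Pi$. The map $\kappa=G^nF^{-n}$ is a product of conjugates of $\psi$, so it has compact support. We have
$$\kappa F\kappa^{-1}=\psi_n^{-1}G,\qquad\text{where }\psi_n=G^n\psi G^{-n}.$$
Replace $B_1$ by $\kappa B_1$. The new relator is $W^{-1}\psi_nW$. Since $G$ increases $t$ by $1$ everywhere, this relator is supported in $\{t>1\}$ for large $n$. ∎

## 3. Band maps

In Sections 3 and 4 all maps are smooth. Let $X$ be a closed oriented surface of genus $g\ge2$ with three points $P,Q,O$ removed.

### 3.1. Dual systems of arcs

An *arc system* is a finite set of disjoint, essential, pairwise non-isotopic simple arcs with ends at the punctures. Two arc systems are in *minimal position* if any two of their arcs either coincide, or are non-isotopic, transverse and bound no bigon. Here a bigon contains no puncture in its interior, but may have a vertex at a puncture. Geodesic arc systems for a complete hyperbolic metric of finite area are in minimal position.

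We use the following standard form of the Alexander method, see [FM, Lemma 2.9].

**Lemma 3.1.** *Let $(\mathcal A,\mathcal B)$ and $(\mathcal A',\mathcal B')$ be pairs of arc systems in minimal position. If $\mathcal A$ is isotopic to $\mathcal A'$ and $\mathcal B$ is isotopic to $\mathcal B'$, then some diffeomorphism of $X$ isotopic to the identity takes $\mathcal A$ to $\mathcal A'$ and $\mathcal B$ to $\mathcal B'$.*

Fix a system $K$ of oriented arcs $K_\ell$ from $Q$ to $Q$ which cuts $X$ into two discs, punctured at $P$ and at $O$. We call the indices $\ell$ *letters*. Let $D$ be the dual system. Its arc $D_\ell$ has ends in $\{P,O\}$, crosses $K_\ell$ once, and misses the other arcs of $K$. The system $D$ cuts $X$ into a disc punctured at $Q$. An explicit choice will be made in Section 4.2.

The arcs $K_\ell$ and $D_\ell$ are the cores and cocores of a handle decomposition. An associated gradient-like flow $\Phi_T$ can be chosen with the following properties.

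- The point $K_\ell\cap D_\ell$ has an invariant neighbourhood with coordinates $(u,s)$, $|us|<1$, in which $K_\ell=\{s=0\}$, $D_\ell=\{u=0\}$ and $\Phi_T(u,s)=(e^Tu,e^{-T}s)$.
- Points outside $D$ tend to $Q$ as $T\to+\infty$. Points outside $K$ tend to $P$ or $O$ as $T\to-\infty$. In both cases the convergence is uniform on compact sets.
- Near each puncture there are cylindrical coordinates $(\theta,t)$ in which $\Phi_T$ is a translation in $t$.

Let $\mathcal G$ be the group of diffeomorphisms of $X$ that are translations in $t$ near each puncture. Its group of isotopy classes, denoted by $\mathrm{Mod}$, is the mapping class group of the compact surface with three boundary components. The twists $t_P,t_Q,t_O$ about the punctures generate a central subgroup isomorphic to $\mathbb Z^3$. We call its elements *peripheral*. Two elements of $\mathcal G$ are isotopic as diffeomorphisms of $X$ exactly when their classes differ by a peripheral element.

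**Definition.** An element $f\in\mathcal G$ is *transverse* if $f(K)$ is transverse to $D$. Reading the signed crossings of $f(K_\ell)$ with $D$ then gives a word $\sigma_f(\ell)$ in the letters and their inverses. We regard $\sigma_f$ as a substitution and never cancel letters.

If all words $\sigma_f(\ell)$ are reduced, then $f(K)$ and $D$ are in minimal position, because an innermost bigon gives a letter followed by its inverse.

**Definition.** Two classes $x,y\in\mathrm{Mod}$ form a *reduced pair* if they have compactly supported transverse representatives $f_x,f_y$ such that all words $\sigma_{f_x}\sigma_{f_y}(\ell)$ and $\sigma_{f_y}\sigma_{f_x}(\ell)$ are reduced.

This condition is symmetric in $x$ and $y$.

A *product map* is a map of the form $(u,s)\mapsto(\varphi(u),\psi(s))$ in the above coordinates. A transverse map $f$ is *straight* if it is a product map near each point of the finite set $K\cap f^{-1}(D)$.

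Any transverse map can be made straight by changing it in arbitrarily small discs about these points. First precompose with a diffeomorphism that preserves $K$ and makes $f^{-1}(D)$ vertical near these points. Then postcompose with a diffeomorphism that preserves $D$ and corrects the germs. This changes neither the set $K\cap f^{-1}(D)$ nor the isotopy type of the pair $(f(K),D)$.

### 3.2. Construction of band maps

**Definition.** A *band structure* is a decomposition $X=U\cup R\cup V$ into closed subsurfaces with disjoint interiors, such that:

- $U$ consists of annular neighbourhoods of $P$ and $O$;
- $R$ is the disjoint union of rectangles $R_\ell=\{|u|\le\delta,\ |s|\le L\}$, one in each chart;
- $V$ is an annular neighbourhood of $Q$ disjoint from $D$;
- near each $R_\ell$, the set $N=R\cup V$ is given by $|s|\le L$.

We also fix cylindrical neighbourhoods $U_0\subset\operatorname{int}U$ of $P$ and $O$, and $V_0\subset\operatorname{int}V$ of $Q$.

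**Definition.** An element $F\in\mathcal G$ is a *band map* if the following conditions hold.

1. $F(V)\subset V_0$ and $F^{-1}(U)\subset U_0$. The maps $F|_{V_0}$ and $F^{-1}|_{U_0}$ are non-trivial translations towards the punctures.
2. The set $R\cap F^{-1}(R)$ is a finite disjoint union of rectangles $I\times[-L,L]$ with $I\subset(-\delta,\delta)$, called the *strips* of $F$. Near each strip $F$ is a product map, and it takes the strip onto a rectangle $[-\delta,\delta]\times J$ in some $R_\ell$.

The first condition implies $F(N)\subset\operatorname{int}N$. Band maps are transverse. A composition of band maps is a band map, and $\sigma_{FG}=\sigma_F\sigma_G$.

**Lemma 3.2.** *Given finitely many compactly supported straight maps $f$, there is a band structure for which all $f\Phi_T$ are band maps for all large $T$. It can be chosen so that, whenever the sets $K\cap f^{-1}(D)$ of two of the maps are disjoint, so are their strips.*

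*Proof.* Choose $L$ and $N$ so large that $f(K)\subset\operatorname{int}N$ for every $f$. Choose $\delta$ so small that $K\cap f^{-1}(R)$ consists of short intervals about the points of $K\cap f^{-1}(D)$, near which $f$ is a product map. We may assume that intervals about distinct points are disjoint. Choose $U_0$ and $V_0$ outside the supports of all $f$.

The closed set $V$ misses $D$ and is compact outside a neighbourhood of $Q$. Hence $\Phi_T(V)\subset V_0$ for large $T$. Likewise $f^{-1}(U)$ misses $K$, so $\Phi_{-T}f^{-1}(U)\subset U_0$ for large $T$. This gives the first condition.

We have
$$\Phi_T(R_\ell)=\{|u|\le\delta e^T,\ |s|\le Le^{-T}\}.$$
On compact sets these rectangles converge to the arcs $K_\ell$. So for large $T$ they meet $f^{-1}(R)$ exactly in the products of the above intervals with $[-Le^{-T},Le^{-T}]$. This gives the second condition and the last assertion. ∎

### 3.3. Conjugacy of band maps

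**Lemma 3.3.** *Let $F,G$ be band maps that are isotopic as diffeomorphisms of $X$. Suppose that $F(K)$ and $G(K)$ are both in minimal position with $D$. Then there are compactly supported diffeomorphisms $\lambda,\mu$, trivial in $\mathrm{Mod}$, such that $\lambda F\lambda^{-1}$ and $G\mu$ are band maps which have the same strips as $G$ and agree near them. The map $\mu$ preserves $N$ and each strip of $G$, and can be supported in any given neighbourhood of these strips.*

*Proof.* We begin with an observation. Suppose that a product map is defined near a coordinate rectangle, preserves it, and is increasing in both variables. Linear interpolation joins it to the identity through such maps. Cutting off the generating vector field, we obtain a diffeomorphism supported near the rectangle which agrees with the given map on a smaller neighbourhood. The vector field is tangent to the lines containing the sides of the rectangle.

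Apply Lemma 3.1 to the pairs $(F(K),D)$ and $(G(K),D)$. It gives a bijection between their crossings which respects the signs, the order along each arc of $K$, and the order along each arc of $D$. Therefore each $R_\ell$ has an increasing product diffeomorphism taking the intervals $I$ and $J$ of $F$ to the corresponding intervals of $G$. We take both of its factors equal to the identity near the endpoints. By the observation these maps extend to a diffeomorphism $\lambda$ which preserves $U,R,V$ and is the identity on $U_0\cup V_0$.

Now $\lambda F\lambda^{-1}$ and $G$ have the same strips and map them onto the same rectangles, with the same signs. Near each strip, $G^{-1}\lambda F\lambda^{-1}$ is thus an increasing product map preserving the strip. The observation extends these maps to the required $\mu$. ∎

**Lemma 3.4.** *Let $F,G$ be band maps with the same strips, which agree near the strips and near the punctures. Let $X_0\subset X$ be compact. Then*
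$$\kappa F\kappa^{-1}=\varepsilon G,$$
*where $\kappa$ has compact support and peripheral class, and $\varepsilon$ has compact support disjoint from $X_0$.*

*Proof.* Every $R_\ell$ contains a strip, since $F(K_\ell)$ is essential. Removing the strips therefore cuts $N$ into rectangles and one annular neighbourhood of $Q$. Both $F$ and $G$ embed these pieces into $V$. The images meet $\partial V$ exactly along the images of the sides of the strips, and there the two embeddings have the same germ.

For either embedding, the union of the images with $\partial V$ is connected and contains a neighbourhood of $Q$. Its complementary regions in $V$ are therefore discs. Consider the map equal to $GF^{-1}$ on $F(N)\cap V$ and to the identity near $\partial V$. It extends over these discs to a diffeomorphism $\varphi$ of $V$, since diffeomorphisms extend from a boundary collar of a disc to the disc (see [Sm1]). Extend $\varphi$ by the identity to $X$.

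The map $F'=\varphi F$ agrees with $G$ on $N$. Hence $G=F'\psi$, where $\psi$ is supported in $U$. Both $\varphi$ and $\psi$ have compact support, because $F=G$ near the punctures.

Put $\kappa'=F'^{\,n}F^{-n}$ and $\kappa''=G^{-n}F'^{\,n}$. The first map is a product of the maps $F'^{\,j}\varphi F'^{-j}$, $0\le j<n$, so it has compact support in $V$. The second is a product of the maps $G^{-j}\psi^{-1}G^j$, $0\le j<n$, so it has compact support in $U$. In particular both classes are peripheral. We compute
$$\kappa'F\kappa'^{-1}=\varepsilon'F',\qquad \varepsilon'=F'^{\,n}\varphi^{-1}F'^{-n},$$
$$\kappa''F'\kappa''^{-1}=\varepsilon''G,\qquad \varepsilon''=G^{1-n}\psi^{-1}G^{n-1}.$$
The map $\varepsilon'$ is supported in $F'^{\,n}(V)=G^n(V)$, and $\varepsilon''$ is supported in $G^{1-n}(U)$. For large $n$ these sets miss $X_0$. Since $\kappa''$ commutes with $\varepsilon'$, we can take $\kappa=\kappa''\kappa'$ and $\varepsilon=\varepsilon'\varepsilon''$. ∎

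### 3.4. Lifting a relation

**Proposition 3.5.** *Let $x,y$ be a reduced pair, and suppose that*
$$[y,x]\prod_{i=2}^h[x_i,y_i]=t_P^k$$
*in $\mathrm{Mod}$. Then there are a tuple in $\mathcal G$ and disjoint open annular neighbourhoods $E_P,E_Q,E_O$ of the punctures such that:*

- *$A_i$ and $B_i$ are the identity on these neighbourhoods for $i\ge2$;*
- *the relator has compact support in their union, with twist numbers $k,0,0$.*

*Proof.* a) *Choice of $A_i,B_i$ for $i\ge2$.* Write
$$w=\Big(\prod_{i=2}^h[x_i,y_i]\Big)^{-1}=w_n\cdots w_1$$
as a reduced word of length $n=4h-4$ in the symbols $x_i,y_i$. Each symbol occurs once with each exponent $\pm1$. The given relation says that $w\cdot xy=t_P^{-k}\,yx$.

Choose a complete hyperbolic metric of finite area for which $D$ is geodesic. For $0\le j\le n$, let $\mathcal A_j$ be the geodesic arc system isotopic to $w_j\cdots w_1xy(K)$.

Suppose that a symbol occurs as $w_j$ and its inverse as $w_l$. Its class takes $\mathcal A_{j-1}$ to $\mathcal A_j$ and $\mathcal A_l$ to $\mathcal A_{l-1}$, up to isotopy. By Lemma 3.1 it is represented by a diffeomorphism of $X$ which does both exactly. Call these diffeomorphisms $A_i,B_i$, and put
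$$C=\Big(\prod_{i=2}^h[A_i,B_i]\Big)^{-1}.$$
Then $C(\mathcal A_0)=\mathcal A_n$. Choose $f_0$ isotopic to $xy$ with $f_0(K)=\mathcal A_0$, and put $f_1=Cf_0$. The map $f_1$ is isotopic to $yx$. Both $f_0(K)$ and $f_1(K)$ are geodesic, so both are in minimal position with $D$.

Next we make the supports compact. Take a compact core of $X$ so large that $K$ leaves it only into the annulus $E$ at $Q$, and that $f_0(E)$ and $f_1(E)$ miss $D$. Replace $f_0,A_i,B_i$ by compactly supported diffeomorphisms which agree with them on a much larger core. Then $f_0$ and $f_1=Cf_0$ are unchanged on the first core, and the sets $f_0(E),f_1(E)$ are unchanged. So minimal position is preserved. The classes of $A_i,B_i$ are $x_i,y_i$ up to central factors, hence the class of $C$ is $w$.

b) *General position.* We claim that, after a small perturbation of the $A_i,B_i$, the sets $K\cap f_0^{-1}(D)$ and $K\cap f_1^{-1}(D)$ are disjoint.

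Let $p_0\in f_0(K)\cap D$, and let $p_1,\dots,p_n=C(p_0)$ be its successive images under the factors of $C$. Suppose that $p_0,\dots,p_{j-1}$ are distinct. Since the word is reduced, the value of the $j$-th factor at $p_{j-1}$ has not been used in an earlier step. A small perturbation near $p_{j-1}$ therefore moves $p_j$ off $D$ and off the earlier points, without changing those points. By induction we achieve $C(p_0)\notin D$.

This condition is open, so we can treat the finitely many points $p_0$ in turn. The perturbations are $C^1$-small with compact support and preserve minimal position. This proves the claim.

We now straighten $f_0$ near the first set and $f_1$ near the second. Since the sets are disjoint, both changes can be made by precomposing $f_0$ and $f_1$ with one diffeomorphism. So we still have $f_1=Cf_0$. We also straighten the representatives $f_x,f_y$ of the reduced pair.

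c) *Comparison with the models.* By Lemma 3.2, for a suitable band structure and large $T$, the maps
$$F_x=f_x\Phi_T,\quad F_y=f_y\Phi_T,\quad G_0=f_0\Phi_{2T},\quad G_1=f_1\Phi_{2T}=CG_0$$
are band maps, and the strips of $G_0$ are disjoint from those of $G_1$. The words of $F_xF_y$ and $F_yF_x$ are reduced. Hence Lemma 3.3 applies to the pairs $(F_xF_y,G_0)$ and $(F_yF_x,G_1)$. It gives maps $\lambda_0,\mu_0$ and $\lambda_1,\mu_1$, and we choose $\mu_0,\mu_1$ with supports in disjoint neighbourhoods of the two families of strips.

Put $G_j'=G_j\mu_0\mu_1$ for $j=0,1$. Then $G_1'=CG_0'$. Moreover $G_j'$ is a band map with the same strips as $G_j$, and it agrees with $G_j\mu_j$ near them. Near the punctures, $G_0'$, $G_1'$, $F_xF_y$ and $F_yF_x$ all equal $\Phi_{2T}$.

Choose a compact core $X_0$ containing the supports of $A_i,B_i$, $i\ge2$, and let $E_P,E_Q,E_O$ be the components of its complement. Lemma 3.4 gives
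$$\kappa_0F_xF_y\kappa_0^{-1}=\varepsilon_0G_0',\qquad \kappa_1F_yF_x\kappa_1^{-1}=\varepsilon_1G_1',$$
where $\lambda_j$ has been included in $\kappa_j$. The classes of $\kappa_0,\kappa_1$ are peripheral, and $\varepsilon_0,\varepsilon_1$ have compact support outside $X_0$.

d) *The first handle.* Define
$$A_1=\kappa_1F_y\kappa_0^{-1},\qquad B_1=\kappa_0F_xF_y\kappa_0^{-1}.$$
Then $A_1B_1A_1^{-1}=\varepsilon_1G_1'$, so $[A_1,B_1]=\varepsilon_1C\varepsilon_0^{-1}$. The relator is
$$\varepsilon_1C\varepsilon_0^{-1}C^{-1}=\varepsilon_1\varepsilon_0^{-1},$$
which has compact support outside $X_0$. Up to central factors, the classes of $A_1,B_1$ are $y$ and $xy$, and $[y,xy]=[y,x]$. So the class of the relator is $t_P^k$, which determines its three twist numbers. ∎

## 4. Relations in the mapping class group

Factorisations of powers of a boundary twist into commutators were found in [BKM, Ba]. We need factorisations of the same length in which one commutator comes from a reduced pair. As in [Ba], we use push maps.

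### 4.1. Slides

We recall the lantern relation [FM, Proposition 5.1]. Consider a sphere with four holes, with boundary curves $c_0,\dots,c_3$. Let $e_1,e_2$ be curves in it with intersection number two, where $e_i$ bounds a pair of pants with $c_0$ and $c_i$. Then there is a curve $e_3$, bounding a pair of pants with $c_0$ and $c_3$, such that
$$t_{e_1}t_{e_2}t_{e_3}=t_{c_0}t_{c_1}t_{c_2}t_{c_3}.$$
Below, $c_0$ is always the curve around $P$.

**Definition.** A *slide* is a class $t_et_c^{-1}$, where $e$ and $c$ are disjoint non-separating curves which bound a pair of pants together with the curve around $P$.

**Lemma 4.1.** *Let $v$ be a product of $m\ge1$ slides. Then $v$ is a product of $\lceil m/2\rceil$ commutators, and $vt_P$ is a product of $m+1$ slides.*

*Proof.* The complement of the pair of pants of a slide is connected, so all slides are conjugate. The inverse of a slide is a slide. Hence a product of two slides is a commutator. A single slide is also a commutator, because $t_e$ is conjugate to $t_c$. This proves the first assertion.

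Since $g\ge2$, there is a lantern in which $c_1,c_2,c_3$ are non-separating. It expresses $t_P$ as the product of the three slides $t_{e_i}t_{c_i}^{-1}$. As $t_P$ is central, we can conjugate this expression so that its first factor is inverse to the last factor of $v$. ∎

### 4.2. Two reduced pairs

We now choose $K$ and $D$. Start with the torus $\mathbb R^2/\mathbb Z^2$, with coordinates $(\xi_1,\xi_2)$ and punctures
$$Q=(0,0),\qquad P=(\tfrac14,\tfrac14),\qquad O=(\tfrac34,\tfrac34).$$
We use three letters $a,b,c$.

- $K_a$ is the line $\xi_2=0$, oriented to the right, and $D_a$ is the line $\xi_1=\frac34$.
- $K_b$ is the line $\xi_1=0$, oriented upwards, and $D_b$ is the line $\xi_2=\frac34$.
- $K_c$ is a thin loop which follows the diagonal from $Q$ to $P$, turns anticlockwise around $P$ and returns. The arc $D_c$ is the diagonal segment from $(\frac14,\frac14)$ to $(\frac34,\frac34)$. A positive crossing of $D_c$ goes from below the diagonal to above it.

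Attach $g-1$ handles inside the square $[\frac34,1]^2$, and complete $K$ and $D$ inside this part of the surface. All maps below are the identity there, so they fix the additional letters.

Let $\eta_1$ and $\eta_2$ be shears $(\xi_1,\xi_2)\mapsto(\xi_1+\chi(\xi_2),\xi_2)$, where $\chi$ increases from $0$ to $1$ in a short interval about $\frac18$, respectively $\frac38$. They are Dehn twists of the same handedness about the curves
$$d_1=\{\xi_2=\tfrac18\},\qquad d_2=\{\xi_2=\tfrac38\}.$$
Define vertical shears $\nu_1,\nu_2$ by exchanging the two coordinates. Let $x,y',y''$ be the classes of
$$\nu_1\nu_2^{-1},\qquad \eta_1^{-1},\qquad \eta_1^{-1}\eta_2 .$$
Thus $x$ pushes $P$ once upwards around the torus, and $y''$ pushes it once to the left.

**Lemma 4.2.** *The pairs $x,y'$ and $x,y''$ are reduced.*

*Proof.* The image of $K_a$ under $\nu_1\nu_2^{-1}$ goes up near $\xi_1=\frac18$, comes down near $\xi_1=\frac38$, and continues to the right. Its word is $bb^{-1}c^{-1}a$. The first two letters bound a bigon which contains no punctures and no other arcs, and we remove it by an isotopy. All other words are read directly from the shears:

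| | $a$ | $b$ | $c$ |
|---|---|---|---|
| $\sigma_x$ | $c^{-1}a$ | $b$ | $bcb^{-1}$ |
| $\sigma_{y'}$ | $a$ | $a^{-1}b$ | $a^{-1}ca$ |
| $\sigma_{y''}$ | $a$ | $a^{-1}c^{-1}ab$ | $a^{-1}ca$ |

The composite substitutions are:

| | $a$ | $b$ | $c$ |
|---|---|---|---|
| $\sigma_x\sigma_{y'}$ | $c^{-1}a$ | $a^{-1}c\cdot b$ | $a^{-1}c\cdot bcb^{-1}\cdot c^{-1}a$ |
| $\sigma_{y'}\sigma_x$ | $a^{-1}c^{-1}a\cdot a$ | $a^{-1}b$ | $a^{-1}b\cdot a^{-1}ca\cdot b^{-1}a$ |
| $\sigma_x\sigma_{y''}$ | $c^{-1}a$ | $a^{-1}c\cdot bc^{-1}b^{-1}\cdot c^{-1}a\cdot b$ | $a^{-1}c\cdot bcb^{-1}\cdot c^{-1}a$ |
| $\sigma_{y''}\sigma_x$ | $a^{-1}c^{-1}a\cdot a$ | $a^{-1}c^{-1}ab$ | $a^{-1}c^{-1}ab\cdot a^{-1}ca\cdot b^{-1}a^{-1}ca$ |

All these words are reduced. ∎

### 4.3. Powers of the boundary twist

**Proposition 4.3.** *For $0\le k\le2h-2$, the class $t_P^k$ is a product of $h$ commutators in $\mathrm{Mod}$, the first of which is the commutator of a reduced pair.*

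*Proof.* The curve $x(d_1)$ is obtained from $d_1$ by pushing a finger upwards through one full turn. The finger can be retracted until it passes just above $P$. Hence $x(d_1)$ is isotopic to $d_2$, with the same direction. Put $d_3=x(d_2)$. Let $\epsilon=\pm1$ be such that $\eta_i$ represents $t_{d_i}^{\epsilon}$.

*The case $k\le2h-3$.* The commutator $[y',x]=t_{d_1}^{-\epsilon}t_{d_2}^{\epsilon}$ is a slide. By Lemma 4.1, the class $[y',x]^{-1}t_P^k$ is a product of $k+1\le2h-2$ slides, and hence of $h-1$ commutators.

*The case $k=2h-2$.* Up to isotopy, $d_2$ is disjoint from both $d_1$ and $d_3$. Therefore
$$[y'',x]=t_{d_1}^{-\epsilon}\,t_{d_3}^{-\epsilon}\,t_{d_2}^{2\epsilon}.$$
Let $Y$ be a small regular neighbourhood of $\{\frac18\le\xi_1\le\frac38\}\cup\{\frac18\le\xi_2\le\frac38\}$, containing the supports of the shears. It is a torus with the puncture $P$ and one boundary curve $z$. Cutting $Y$ along $d_2$ gives a sphere with four holes.

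In this sphere, $d_1$ encloses $P$ together with the lower side of $d_2$. The pair of pants between these curves lies above $d_1$. Applying $x$, we see that $d_3$ encloses $P$ together with the upper side of $d_2$. The curves $d_1,d_3$ are thus distinct, so they intersect at least twice. The finger of $d_3$ crosses $d_1$ exactly twice, so their intersection number is two.

By the lantern relation, one of the commutators $[y'',x]$ and $[x,y'']$ equals
$$v=t_P\,t_z\,t_{z'}^{-1},$$
where $z'\subset Y$ bounds a pair of pants with $z$ and the curve around $P$.

The complement of $Y$ has genus $g-1\ge1$. It contains a pair of pants bounded by $z$ and by two parallel non-separating curves $c_1,c_2$. Gluing the two pairs of pants along $z$ gives a second lantern, with relation
$$t_zt_{e_1}t_{e_2}=t_P\,t_{z'}\,t_{c_1}t_{c_2}.$$
Hence
$$v^{-1}t_P^2=t_z^{-1}t_P\,t_{z'}=(t_{e_1}t_{c_1}^{-1})(t_{e_2}t_{c_2}^{-1})$$
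is a product of two slides. By Lemma 4.1, the class $v^{-1}t_P^{2h-2}$ is a product of $2h-2$ slides, and hence of $h-1$ commutators. ∎

## 5. Extension of circle actions

### 5.1. Closing up the ends

Identify a half-line with $[0,1)$ in such a way that the vector field $\partial/\partial t$ extends smoothly by zero beyond the point $1$. This adds a boundary circle to a cylindrical end.

A map which has the form $(\theta,t)\mapsto(\varphi(\theta),t+t_0)$ near the end, with $\varphi\in\mathrm{Diff}^r(S^1)$, extends to a $C^r$ diffeomorphism which acts on the new circle by $\varphi$. If $\varphi=\mathrm{id}$, it extends further by the identity over any surface attached along this circle.

### 5.2. Surfaces of genus at least two

Let $g\ge2$, and let $\rho:\Gamma_h\to\mathrm{Diff}^r(S^1)$ be given. Put $k=|\mathrm{eu}(\rho)|$. By the Milnor–Wood inequality, $k\le2h-2$.

Conjugating $\rho$ by a reflection changes the sign of the Euler number. It does not affect the existence of an extension, since a reflection of the boundary extends to a diffeomorphism of $S_g$. So we may assume that the tuple on the cylinder given by Lemma 2.4 has a relator with twist number $-k$.

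Propositions 4.3 and 3.5 give a tuple on $X$ whose relator has twist numbers $k,0,0$ in $E_P,E_Q,E_O$.

Close up all ends of $X$ and of the cylinder. Attach discs at $Q$ and $O$, and join the circle at $P$ to the circle $t=+\infty$ by a closed annulus $Z_P'$, respecting orientations. The result is $S_g$, with boundary the circle $t=-\infty$. The two tuples, extended by the identity over the added pieces, form a tuple of $C^r$ diffeomorphisms of $S_g$ which induces $\rho$ on the boundary.

Put
$$Z_P=E_P\cup Z_P'\cup\{t>1\}.$$
Let $Z_Q$ be the union of $E_Q$ with a half-open collar of the attached disc, and let $Z_Q'$ be a closed essential subannulus of this collar. Define $Z_O$ and $Z_O'$ in the same way. The twist numbers of the relator in $Z_P,Z_Q,Z_O$ are $k-k$, $0$ and $0$. All hypotheses of Corollary 2.3 are satisfied. We obtain a tuple with trivial relator and unchanged boundary values, that is, an extension of $\rho$.

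### 5.3. Surfaces of genus one

Suppose that $\mathrm{eu}(\rho)=0$. Close up the cylinder of Lemma 2.4, attach a copy of $S_1$ along the circle $t=+\infty$, and extend the tuple by the identity. Corollary 2.3 applies to the union of $\{t>1\}$ with a collar in the attached surface, and gives an extension.

Conversely, suppose that $\rho$ extends to $S_1$. Attach a collar on which each generator is isotoped to the identity, as in the proof of Lemma 2.4. This expresses the $\pm\mathrm{eu}(\rho)$-th power of the boundary twist as a product of commutators in the mapping class group of $S_1$. That group is the braid group on three strands. Its abelianisation is $\mathbb Z$, and the boundary twist maps to $12$ (see [FM]). Hence $\mathrm{eu}(\rho)=0$.

Sections 5.2 and 5.3 together prove Theorem 1.1. In terms of bundles it reads as follows.

**Theorem.** *Consider an oriented flat circle bundle of class $C^r$, $r\ne3$, over a closed oriented surface of genus at least two.*

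1) *For every $g\ge2$, it is the boundary of a flat $S_g$-bundle of class $C^r$ over the same base.*

2) *It is the boundary of a flat $S_1$-bundle of class $C^r$ over the same base if and only if its Euler number is zero.*

## References

[Ba] R. İ. Baykur, *Flat bundles and commutator lengths*, arXiv:1206.3512.

[BCS] M. Bestvina, T. Church, J. Souto, *Some groups of mapping classes not realized by diffeomorphisms*, Comment. Math. Helv. 88 (2013), 205–220.

[BH] M. Bestvina, M. Handel, *Train-tracks for surface homeomorphisms*, Topology 34 (1995).

[BIP] D. Burago, S. Ivanov, L. Polterovich, *Conjugation-invariant norms on groups of geometric origin*, Adv. Stud. Pure Math. 52 (2008).

[BKM] R. İ. Baykur, M. Korkmaz, N. Monden, *Sections of surface bundles and Lefschetz fibrations*, Trans. Amer. Math. Soc. 365 (2013).

[Bo] J. Bowden, *Flat structures on surface bundles*, Algebr. Geom. Topol. 11 (2011); arXiv:1103.3199.

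[Fi] G. M. Fisher, *On the group of all homeomorphisms of a manifold*, Trans. Amer. Math. Soc. 97 (1960).

[FM] B. Farb, D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

[Gh] É. Ghys, *Prolongements des difféomorphismes de la sphère*, Enseign. Math. 37 (1991).

[Ma] J. N. Mather, *Commutators of diffeomorphisms*, I and II, Comment. Math. Helv. 49 (1974) and 50 (1975).

[Mi] J. Milnor, *On the existence of a connection with curvature zero*, Comment. Math. Helv. 32 (1958).

[MT] K. Mann, B. Tshishiku, *Realization problems for diffeomorphism groups*, arXiv:1802.00490.

[Sm1] S. Smale, *Diffeomorphisms of the 2-sphere*, Proc. Amer. Math. Soc. 10 (1959).

[Sm2] S. Smale, *Differentiable dynamical systems*, Bull. Amer. Math. Soc. 73 (1967).

[Th] W. Thurston, *Foliations and groups of diffeomorphisms*, Bull. Amer. Math. Soc. 80 (1974).

[Ts] T. Tsuboi, *On the uniform perfectness of diffeomorphism groups*, Adv. Stud. Pure Math. 52 (2008).

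[Wi] R. F. Williams, *Classification of subshifts of finite type*, Ann. of Math. 98 (1973).

[Wo] J. W. Wood, *Bundles with totally disconnected structure group*, Comment. Math. Helv. 46 (1971).
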